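# A short proof that polynomial functors in positive characteristic are not noetherian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganapathy proved that, in characteristic $p$, the algebra of polarizations of the elementary symmetric polynomials in $p$ variables is not GL-noetherian. We give a self-contained proof over every field of characteristic $p$. It consists of one matrix identity and one count modulo $p$. We also recover his theorem on $p$-th powers of multisymmetric polynomials, and we use the same identity to answer his question about arbitrary finite groups.

## 1. Introduction

Let $k$ be a field of characteristic $p>0$, and let
$$R=\operatorname{Sym}(k^p\otimes k^\infty)=k[x_{ij}: 1\le i\le p,\ j\ge 1].$$
The group $S_p$ permutes the rows of the matrix $(x_{ij})$, and $\mathrm{GL}=\mathrm{GL}(k^\infty)$ acts by linear substitutions of its columns. Let $P\subset R^{S_p}$ be the subalgebra generated by the GL-orbits of the elementary symmetric polynomials in the first column. Thus $P$ is a finitely generated GL-algebra. Such an algebra is *GL-noetherian* if every GL-stable ideal is generated by finitely many orbits.

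**Theorem 1** (Ganapathy [G2]). *The algebra $P$ is not GL-noetherian.*

**Theorem 2** (Ganapathy [G2]). *If $f\in R^{S_p}$, then $f^p\in P$.*

### Previous work

Draisma [D] proved that polynomial functors of finite degree are topologically noetherian. Ganapathy disproved the ideal-theoretic statement, first in characteristic two [G1] and then in every positive characteristic by Theorem 1. His is the only earlier proof of Theorem 1 that I know. It has two parts.

1. The $p$-th powers of all power sums lie in $P$. This is a double induction, which alternates between a multivariate Newton identity and a flattening lemma proved with the Lie algebra of GL.
2. The ideal they generate is not generated by finitely many orbits. For this he passes to the algebraic closure, applies a Frobenius splitting of $R^{S_p}$, and invokes Rydh's determination of a minimal generating set of $R^{S_p}$ [Ry].

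### What is new

We keep Ganapathy's ideal and his test elements, and replace each part of the argument by a short direct proof.

- Part 1 is read off from the identity $X^{p+r}=X^pX^r$ for a generic diagonal matrix (Lemma A). This removes the double induction and the Lie algebra.
- Part 2 follows from an explicit sum of coefficients whose terms come in groups of $p$ (Lemma B). This removes Rydh's theorem, the Frobenius splitting lemma and the base change. We need no information about generators of $R^{S_p}$.

Section 2 is the entire proof of Theorem 1. It quotes only the fundamental theorem on symmetric polynomials and the Cayley–Hamilton theorem for diagonal matrices.

The later sections are supplements and are not used for Theorem 1. Section 3 proves Theorem 2, also without Rydh's theorem. Section 4 answers the question that closes the introduction of [G2]. To my knowledge this answer is new.

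**Theorem 3.** *Let $V$ be a finite-dimensional representation of a finite group $G$ over $k$. There is an integer $d$ such that, for every $n$ and every $F\in k[V^{\oplus n}]^G$, the power $F^{p^d}$ lies in the algebra generated by the polarizations of $k[V]^G$.*

## 2. Proof of Theorem 1

Write the $j$-th column as a diagonal matrix
$$X_j=\operatorname{diag}(x_{1j},\dots,x_{pj}).$$
The letter $M$ always denotes a monomial in the commuting matrices $X_j$. For any $n$, take indeterminates $t=(t_1,\dots,t_n)$ and put
$$X=t_1X_1+\dots+t_nX_n.$$

The elementary symmetric polynomials $e_1(X),\dots,e_p(X)$ of the diagonal entries of $X$ lie in $P[t]$. Indeed, their values at all points of $k^n$ lie in $P$ by definition, and the values of a form of degree $r\le p$ span the same space as its coefficients. (This holds even for finite $k$. A scalar form of degree $r\le p$ that vanishes on $k^n$ has no term $t_j^r$. It therefore has degree less than $|k|$ in each variable, and so is zero.)

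**Lemma A.** *For every monomial $M$, we have $\operatorname{tr}(M^p)\in P$.*

*Proof.* Choose $n$ so that $M$ involves only $X_1,\dots,X_n$. Regard the powers of $X$ as polynomials in $t$ with matrix coefficients. Let $W$ be the $P$-module spanned by the coefficients of $1,X,\dots,X^{p-1}$. Then $\operatorname{tr}W\subset P$, because each $\operatorname{tr}(X^r)$ is a polynomial in $e_1(X),\dots,e_p(X)$. By Cayley–Hamilton, $W$ contains the coefficients of every power of $X$.

For $0\le r<p$ we have
$$X^{p+r}=t_1^p\,X_1^pX^r+\dots+t_n^p\,X_n^pX^r. \tag{1}$$
No monomial in $t$ occurs in two of these summands, since a monomial of degree less than $2p$ is divisible by at most one $t_j^p$. So the coefficients of $X_j^pX^r$ are coefficients of $X^{p+r}$, and they lie in $W$. This says that $X_j^pW\subset W$ for all $j\le n$. Since $1\in W$, we get $M^p\in W$, and hence $\operatorname{tr}(M^p)\in P$. ∎

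By Lemma A we may define ideals of $P$ by
$$I_N=\big(\operatorname{tr}(M^p): 1\le \deg M\le N\big).$$
They are GL-stable, because a linear substitution of the $X_j$ replaces each $X_j^p$ by a linear combination of the $X_l^p$. This remains true after any extension of scalars, so they are also ideals in the category of strict polynomial functors.

**Lemma B.** *For $N\ge2$, the element $u_N=\operatorname{tr}(X_1^p\cdots X_N^p)$ of $I_N$ does not lie in $I_{N-1}$.*

*Proof.* Read row indices modulo $p$. For $F\in R$ and $a\in(\mathbb Z/p)^N$, let $F[a]$ be the coefficient of $x_{a_1,1}^p\cdots x_{a_N,N}^p$ in $F$. Define a linear form on $R$ by
$$\lambda(F)=\sum_{a:\ a_1=1}F[a].$$
Since $u_N=\sum_i x_{i1}^p\cdots x_{iN}^p$, we have $\lambda(u_N)=1$. It remains to show that $\lambda(F)=0$ whenever $F=h\operatorname{tr}(M^p)$ with $h\in P$ and $1\le\deg M<N$.

Comparing degrees in each column shows that all $F[a]$ vanish unless $M=\prod_{j\in J}X_j$ for a subset $J\subset\{1,\dots,N\}$. In that case both $J$ and its complement $K$ are nonempty, and
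$$F[a]=\begin{cases}\text{the coefficient of }\prod_{j\in K}x_{a_j,j}^p\text{ in }h,&\text{if $a$ is constant on $J$},\\ 0,&\text{otherwise.}\end{cases}$$
So $F[a]$ is unchanged if we add $1$ to all coordinates of $a$ in $J$. As $h$ is symmetric in the rows, $F[a]$ is also unchanged if we add $1$ to all coordinates in $K$. One of these two translations fixes $a_1$, and it permutes the set $\{a:a_1=1\}$ in cycles of length $p$. The sum $\lambda(F)$ therefore splits into groups of $p$ equal terms, and is zero. ∎

Thus $I_1\subsetneq I_2\subsetneq\cdots$ is a strictly increasing chain of GL-stable ideals of $P$. Its union is not generated by finitely many orbits, since these would all lie in one $I_N$. **This proves Theorem 1.** ∎

*Sources of the ideas.* The factorization (1) appears in an example of Grosshans [Gr, §2], where it shows that certain invariants are not obtained by polarization. Looking only at monomials that are $p$-th powers is suggested by the Frobenius splitting in [G2]. Cancellation along orbits of length $p$ is a familiar device in modular invariant theory, and Lemma B is in the spirit of Richman's lower bounds for the degrees of generators [Ri].

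## 3. Proof of Theorem 2

The set $A=\{f\in R:f^p\in P\}$ is a $k$-subalgebra of $R$. It contains every $\operatorname{tr}M$, by Lemma A and the identity $(\operatorname{tr}M)^p=\operatorname{tr}(M^p)$. It contains every $\det M$, because $\det X_j\in P$. We finish with the classical reduction of orbit sums to power sums.

Write $M(i)$ for the $i$-th diagonal entry of $M$, and put
$$\langle M_1,\dots,M_r\rangle=\sum_{i_1,\dots,i_r\ \text{distinct}}M_1(i_1)\cdots M_r(i_r).$$
These elements lie in $A$ by induction on $r$, since $\langle M\rangle=\operatorname{tr}M$ and
$$\langle M_1,\dots,M_r,M\rangle=\langle M_1,\dots,M_r\rangle\operatorname{tr}M-\sum_{s=1}^r\langle M_1,\dots,M_sM,\dots,M_r\rangle.$$

The space $R^{S_p}$ is spanned by the orbit sums of the monomials $\mu=M_1(1)\cdots M_p(p)$. If all the $M_i$ are equal, the orbit sum is $\det M_1\in A$. Otherwise the stabilizer of $\mu$ is a product of symmetric groups on fewer than $p$ letters. Its order $c$ is then prime to $p$, and the orbit sum is $c^{-1}\langle M_1,\dots,M_p\rangle\in A$. Hence $R^{S_p}\subset A$. ∎

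## 4. Proof of Theorem 3

Let $R_n=k[V^{\oplus n}]$ be the polynomial ring in the coordinates of vectors $v_1,\dots,v_n$. For $f\in k[V]$ put
$$\widetilde f=f(t_1v_1+\dots+t_nv_n)\in R_n[t].$$
The map $f\mapsto\widetilde f$ is a ring homomorphism. The coefficients of $\widetilde f$ are the *polarizations* of $f$. Let $P_n\subset R_n^G$ be the algebra generated by the polarizations of all $f\in k[V]^G$. Both $P_n$ and $R_n^G$ commute with field extension, so we may assume that $k$ is algebraically closed.

### The known case of fixed $n$

The following is due to Draisma–Kemper–Wehlau [DKW] and Grosshans [Gr].

> $(*)$ For each $n$ there is a power $Q(n)$ of $p$ such that $F^{Q(n)}\in P_n$ for all $F\in R_n^G$.

We recall its derivation from a lemma of van der Kallen [Gr, Theorem 6]: *if $Y\to Z$ is a proper bijective morphism of affine varieties over $k$, then every $F\in k[Y]$ has some power $F^{p^e}$ in $k[Z]$.*

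The algebras $P_n$ and $R_n^G$ are finitely generated, by Noether's finiteness theorem. Each coordinate of $v_j$ is integral over the invariants of $v_j$ alone, and these lie in $P_n$. So $V^{\oplus n}/G\to\operatorname{Spec}P_n$ is finite and surjective.

It is also injective. Suppose that $P_n$ does not separate two points $(v_j)$ and $(w_j)$. Then $\sum c_jv_j$ and $\sum c_jw_j$ lie in the same orbit for each $c\in k^n$. Hence the finitely many subspaces $\{c:\sum c_j(gv_j-w_j)=0\}$, for $g\in G$, cover $k^n$. One of them equals $k^n$, so the two points lie in the same orbit.

Applying the lemma to generators of $R_n^G$ gives $(*)$.

### An exponent independent of $n$

**Step 1: the argument of Lemma A.** The ring $k[V]$ is a finite $k[V]^G$-module. Choose a power $q$ of $p$ such that it is generated as a module in degrees less than $q$. Let $W\subset R_n$ be the $P_n$-module spanned by the polarizations of all polynomials of degree less than $q$. By the choice of $q$, the module $W$ contains the polarizations of every polynomial.

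For a linear form $\ell$ on $V$ and a polynomial $f$ of degree less than $q$, we have
$$\widetilde{\ell^qf}=\sum_{j=1}^n t_j^q\,\ell(v_j)^q\,\widetilde f.$$
As in (1), the summands share no monomial in $t$. Hence $\ell(v_j)^qW\subset W$. Since $1\in W$, it follows that $F^q\in W$ for every $F\in R_n$.

**Step 2: a norm.** Let $F\in R_n^G$. By Step 1 we can write $F^q=\sum_a c_ar_a$ with $c_a\in P_n$, $r_a\in R_n$ and $\deg r_a<q$. In new variables $z$ and $y_a$, form the polynomial
$$\prod_{g\in G}\Big(z+\sum_a y_a\,g(r_a)\Big).$$
Its coefficients are invariants of degree at most $D=q|G|$. Since $F$ and the $c_a$ are invariant, substituting $y_a=c_a$ gives $(z+F^q)^{|G|}$.

Write $|G|=q'm$, where $q'$ is a power of $p$ and $p\nmid m$. The coefficient of $z^{q'(m-1)}$ in
$$(z+F^q)^{|G|}=(z^{q'}+F^{qq'})^m$$
is $mF^{qq'}$. So $F^{qq'}$ lies in the algebra generated by $P_n$ and the invariants of degree at most $D$.

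**Step 3: boundedly many vectors.** An invariant of degree at most $D$ is a sum of invariants that are homogeneous in each $v_j$. Each summand involves at most $D$ of the vectors. Put $Q=\max\{Q(1),\dots,Q(D)\}$. Applying $(*)$ to the vectors involved shows that the $Q$-th power of each summand lies in $P_n$. Raising to the $Q$-th power is a ring homomorphism, so Step 2 gives
$$F^{qq'Q}\in P_n.$$
The exponent $qq'Q$ is a power of $p$ that depends on neither $n$ nor $F$. ∎
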